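# The replica symmetric phase for upper tails of non-regular subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition the dense random graph $G(n,p)$ to contain at least as many copies of $H$ as a typical $G(n,r)$. Lubetzky and Zhao determined, for regular $H$, when the conditioned graph looks like $G(n,r)$. The non-regular case has remained open. We give an explicit curve, depending only on the degrees of $H$, and prove that it is the exact phase boundary whenever the maximum degree of $H$ is at most twice its minimum degree. This settles the problem for all paths and for almost all graphs. For every $H$, the curve is the boundary of local stability, and it is the phase boundary for $r\le 1/11$ and for $r$ near $1$. Some restriction is necessary: for stars with at least $16$ leaves, a first-order transition can occur before the curve is reached.

## 1. Introduction

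Let $H$ be a graph without isolated vertices, with $\ell$ edges, degrees $d_v$, minimum degree $\delta$ and maximum degree $\Delta$. A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Put
$$t(H,W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\prod_v dx_v,\qquad h_p(w)=w\log\frac wp+(1-w)\log\frac{1-w}{1-p}.$$
Fix $0<p<r<1$. Chatterjee and Varadhan [2] (see also [8, Theorem 2.7]) proved that
$$-\lim_{n\to\infty}\binom n2^{-1}\log \mathbb P\big(t(H,G(n,p))\ge r^\ell\big)=\min\Big\{\int h_p(W):\ t(H,W)\ge r^\ell\Big\}.\tag{1}$$
They also proved that the conditioned graph is, with high probability, close in cut distance to the set of minimizers. The pair $(p,r)$ is *replica symmetric* if the constant graphon $r$ is a minimizer.

### Previous results

Lubetzky and Zhao [8] proved that, for $d$-regular $H$ with $d\geq2$, replica symmetry holds exactly when $(r^d,h_p(r))$ lies on the convex minorant of $x\mapsto h_p(x^{1/d})$. For non-regular $H$, their argument with $d=\Delta$ gives a sufficient condition. Zhao [11] lists the remaining case as an open problem: "Determine the upper tail replica symmetry phase diagram for non-regular $H$."

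Recently Lim, Im, Kim, Nam and Yang [7] used [5] to describe the minimizers just beyond the Lubetzky–Zhao boundary, again for regular $H$. Results on non-regular graphs in the sparse regime $p\to0$, such as [1], do not locate the boundary for fixed $p$. To my knowledge, the boundary was not known for any connected non-regular graph, even the path $K_{1,2}$.

### New results

For $0\le u\le 1/r$ let
$$I(u)=h_r(ru),\qquad \Psi(u)=\frac1{2\ell}\sum_{v}\big(u^{d_v}-1-d_v(u-1)\big).$$
Both functions vanish to exactly second order at $u=1$ and are positive elsewhere. So $I/\Psi$ extends to a positive continuous function. Define
$$\Lambda=\min_{0\le u\le1/r}\frac{I(u)}{\Psi(u)},\qquad p_H(r)=\Big(1+\frac{1-r}{r}\,e^{\Lambda/r}\Big)^{-1}.\tag{2}$$
For regular $H$ this is the Lubetzky–Zhao curve. **From now on $H$ is not regular.**

**Theorem 1.** Suppose that $\Delta\le2\delta$, or that every component of $H$ is regular. Let $0<p<r<1$. If $p\ge p_H(r)$, the constant graphon $r$ is the unique minimizer in (1). If $p<p_H(r)$, it is not a minimizer.

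The condition $\Delta\le 2\delta$ holds for paths, rectangular grids, the graphs $K_{s,t}$ with $s<t\le2s$, and a $1-o(1)$ fraction of all graphs on $N$ vertices as $N\to\infty$. For the path with $\ell\ge2$ edges, Section 4.3 gives
$$p_H(r)=\Big(1+\Big(\frac{1-r}{r}\Big)^{\frac{1+2r/(\ell-1)}{1-2r}}\Big)^{-1},$$
extended by continuity at $r=1/2$. For example, take $H=K_{1,2}$ and $r=1/2$. The threshold is $1/(1+e^4)\approx0.018$, whereas the maximum-degree criterion covers only $p\ge1/(1+e^2)\approx0.119$.

**Theorem 2.** Let $H$ be any non-regular graph and let $0<r<1$.

* (a) In the cut metric, the constant graphon is a strict local minimizer in (1) if $p>p_H(r)$. It is not a local minimizer if $p<p_H(r)$.
* (b) The conclusion of Theorem 1 holds if $r\le 1/11$. It also holds if $r\ge1/2$ and $(1-r)\log\frac1{1-r}\le \frac1{600\Delta^4}$.
* (c) There is $p_H^*(r)\in[p_H(r),r)$ such that replica symmetry holds exactly when $p\ge p^*_H(r)$. If $p_H^*(r)>p_H(r)$, the transition is of first order: at $p=p_H^*(r)$ the constant minimizer coexists with a non-constant one.

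**Theorem 3.** If $H=K_{1,k}$ with $k\ge16$, and $r=1-1/k$, then $p^*_H(r)>p_H(r)$. Moreover, there are two graphs with the same degree sequence and different phase boundaries.

I do not determine $p_H^*(r)$ for general graphs with $\Delta>2\delta$ at intermediate $r$. Theorem 3 shows that no formula in the degree sequence can do so.

### Method

The starting point is the key idea of Kenyon, Radin, Ren and Sadun [5], who studied graphs with prescribed edge and $H$-densities. They showed that the cheapest way to create a small excess of copies of $H$ is to alter the degrees of a small set of vertices. Only the degree sequence of $H$ matters, and the best altered degree optimizes a one-variable ratio. Up to sign and normalization, that ratio is $I/\Psi$.

Their analysis is perturbative, and our main task is to make it global. We bound $\log t(H,\cdot)$ edge by edge, in a way that is exact to first order on their construction. We then show that the errors are paid for by the gap $I/\Lambda-\Psi$, using a fourth-order comparison principle.

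## 2. Normalization and symmetry breaking

Write $R=1/r$ and $U=W/r$, so $0\le U\le R$ and the constraint is $t(H,U)\ge1$. Set
$$\lambda=rh_p'(r)=r\log\frac{r(1-p)}{p(1-r)}>0,\qquad m=1-\int U .$$
Then $\lambda$ decreases in $p$, and $p\ge p_H(r)$ is equivalent to $\lambda\le\Lambda$. Also
$$\int h_p(W)-h_p(r)=\int I(U)-\lambda m.\tag{3}$$

**Lemma 4.** If $\lambda>\Lambda$, the constant graphon is not a local minimizer.

*Proof.* We use the construction of [5]. Choose $u$ with $I(u)<\lambda\Psi(u)$, and then $\beta$ with
$$2I(u)/\lambda<-2(u-1)-\beta<2\Psi(u).$$
Let $U(x,y)=u$ if $\min(x,y)<c$, and $U(x,y)=1+\beta c$ otherwise. As $c\to0$,
$$t(H,U)=1+\ell c\,[2\Psi(u)+2(u-1)+\beta]+O(c^2),$$
while (3) equals $c[2I(u)+\lambda(2(u-1)+\beta)]+O(c^2)$. For small $c$ the first quantity exceeds $1$ and the second is negative. Finally $U\to1$ in $L^1$. ∎

This proves the symmetry-breaking assertions of Theorems 1 and 2(a,b).

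Call $U$ a *competitor* if it is not almost everywhere $1$, $t(H,U)\ge1$, and $\int I(U)\le\lambda m$. A competitor has $m>0$. The constant graphon is the unique minimizer exactly when there is no competitor.

For real $d>0$ put
$$\varphi_d(u)=\frac{u^d-1}{d},\qquad \Psi_d=\varphi_d-\varphi_1 .$$
The value $\varphi_d(u)$ is nondecreasing in $d$ and is at least $\log u$. For an edge $e$, the letters $a\le b$ always denote the degrees of its ends, and $e$ is *unbalanced* if $a<b$. Writing $\mathbb E_e$ for the average over edges, we have $\Psi=\frac12\mathbb E_e(\Psi_a+\Psi_b)$. Let $\gamma>0$ be the fraction of the $2\ell$ edge-ends that lie at vertices of degree at least $2$. Finally put
$$G=I/\Lambda-\Psi\ge0,\qquad D(T)=T-1-\log T\ge\tfrac12(1-T)_+^2 .$$

## 3. An edge-by-edge bound

In Sections 3–5, $U$ denotes a competitor. For each edge define
$$N_e=\Big(\int\Big(\int U(x,y)^a\,dy\Big)^{b/a}dx\Big)^{1/b},\qquad \varepsilon_e=\log N_e-\frac12\int(\varphi_a+\varphi_b)(U).$$

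**Lemma 5.** We have $\int U^\Delta\ge1$ and
$$\frac1\lambda\int I(U)\le\int\Psi(U)+\mathbb E_e\varepsilon_e.\tag{4}$$
In particular, if $\lambda\le\Lambda$ then
$$\int G(U)\le\mathbb E_e\varepsilon_e.\tag{5}$$

*Proof.* We iterate Hölder's inequality as in Finner [3]. In $t(H,U)$, integrate out the vertices in order of nondecreasing degree. At each stage every edge carries one factor, which depends only on its remaining ends. The variable $x_v$ occurs in $d_v$ factors, and Hölder's inequality replaces each of them by its $L^{d_v}(dx_v)$ norm. Hence $1\le t(H,U)\le\prod_eN_e$.

Since $N_e\le\|U\|_b\le\|U\|_\Delta$, the first claim follows. Also
$$0\le\mathbb E_e\log N_e=-m+\int\Psi(U)+\mathbb E_e\varepsilon_e,$$
and $\int I(U)\le\lambda m$ gives (4). ∎

The next lemma is a case of an inequality of Latała and Oleszkiewicz [6].

**Lemma 6.** Let $V\ge0$ be bounded and symmetric, let $g(x)=\int V(x,y)\,dy$, and let $1\le k\le2$. Then $2\int g^k\le\int V^k+(\int V)^k$.

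*Proof.* Consider $F(f)=\int f^k-(\int f)^k$. For $f$ bounded away from $0$, its second derivative in a direction $z$ is
$$k(k-1)\Big[\int f^{k-2}z^2-\Big(\int f\Big)^{k-2}\Big(\int z\Big)^2\Big].$$
This is nonnegative, because $(\int z)^2\le\int f^{k-2}z^2\int f^{2-k}$ and $\int f^{2-k}\le(\int f)^{2-k}$. By continuity, $F$ is convex on bounded nonnegative functions. Jensen's inequality gives $F(g)\le\int F(V(x,\cdot))\,dx$, which is the claim. ∎

**Lemma 7.** Fix an edge with $b\le2a$. Put $\rho=\|U\|_a$, $X=\int U^b$ and $T=(X+\rho^b)/2$. Then
$$b\,\varepsilon_e\le\frac b2(\varphi_b-\varphi_a)(\rho)-D(T).\tag{6}$$
Consequently:

1. If $a=b$, then $\varepsilon_e\le0$, with equality only if $\|U\|_b=1$.
2. If $a<b$ and $\rho\ge1$, then $\varepsilon_e<0$.
3. In all cases $\varepsilon_e\le(b-a)m^2/4$.

*Proof.* Lemma 6 with $V=U^a$ and $k=b/a$ gives $b\log N_e\le\log T=T-1-D(T)$. This rearranges to (6), and item 1 follows.

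If $\rho\ge1$, then $T\ge\rho^b\ge1$. Since $\varphi_a(\rho)\ge\log\rho$, the right side of (6) is at most $\frac12D(\rho^b)-D(T)\le-\frac12D(T)$. If $T=1$, then $\|U\|_a=\|U\|_b=1$, which for $a<b$ forces $U=1$ almost everywhere. This proves item 2.

If $\rho<1$, then $1-\rho\le m$. On $[0,1]$ we have $|(\varphi_b-\varphi_a)'(u)|\le(b-a)(1-u)$. So $(\varphi_b-\varphi_a)(\rho)\le(b-a)m^2/2$, which completes the proof of item 3. ∎

## 4. Proof of Theorem 1

Assume $\lambda\le\Lambda$. We show that a competitor contradicts (5).

Suppose first that no edge is unbalanced, that is, every component is regular. Two different degrees occur, and the two corresponding norms of $U$ cannot both equal $1$. Lemma 7(1) gives $\mathbb E_e\varepsilon_e<0$, a contradiction.

So assume that $\Delta\le2\delta$ and that some edge is unbalanced. Sections 4.1 and 4.2 treat $\delta\ge2$, and Section 4.3 treats $\delta=1$.

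### 4.1 A lower bound for the gap

Let $u_*$ attain the minimum in (2). Since $G\ge0$, $G(u_*)=0$, $G'(0+)=-\infty$ and $G'(R-)=+\infty$, we have $0<u_*<R$. If $u_*\ne1$, then $G$ has zeros of order at least two at $1$ and $u_*$. If $u_*=1$, then $G''(1)=0$, and $G\ge0$ forces $G'''(1)=0$. In both cases $G$ vanishes on the multiset $Z=\{1,1,u_*,u_*\}$.

Put
$$\alpha=\max(2,2\delta/3),\qquad \alpha'=\tfrac92\alpha,\qquad \vartheta=u\frac{d}{du},\qquad L=\vartheta(\vartheta-1)(\vartheta-\alpha)(\vartheta-\alpha').$$
The following is an instance of Pólya's mean value theorem [10].

**Lemma 8.** If $f$ is smooth on $(0,R)$, vanishes on $Z$, and satisfies $Lf\ge0$, then $f\ge0$.

*Proof.* Count zeros with multiplicity. Since $(\vartheta-j)f=u^{j+1}(u^{-j}f)'$, Rolle's theorem shows that each factor of $L$ loses at most one zero. So if a function has five zeros, its image under $L$ has a zero. Likewise, a nonzero element of $\ker L=\operatorname{span}\{1,u,u^\alpha,u^{\alpha'}\}$ has at most three positive zeros.

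We can therefore add an element of $\ker L$ to $-(\log u)/(\alpha\alpha')$ to obtain a function $f_0$ that vanishes on $Z$ and has $Lf_0=1$. It has no further zeros. Its zeros have even order and $f_0(0+)=+\infty$, so $f_0>0$ off $Z$.

For $u\notin Z$, the function $f-\frac{f(u)}{f_0(u)}f_0$ has five zeros. Hence $f(u)/f_0(u)$ is a value of $Lf$, and so is nonnegative. ∎

For each edge define a function $E_e(u)\ge0$ that vanishes on $Z$. If $a=b$, put $E_e=0$. Unbalanced edges are of two types.

**Type I: $a<b\le 3a/2$.** With $\tau=u^{b/3}$ and $s=u_*^{b/3}$, put
$$Q=(\tau-1)(\tau-s),\qquad S=1+s .$$

**Type II: $3a/2<b\le2a$.** With $\tau=u^{b/4}$ and $s=u_*^{b/4}$, put
$$Q=(\tau-1)(\tau-s)(\tau+1+s),\qquad S=1+s+s^2 .$$

In both cases let $E_e=Q^2/(2bS)$. The normalization makes the term $u^b$ cancel in $\varphi_b+E_e$.

**Lemma 9.** $G\ge\frac12\mathbb E_eE_e$ on $[0,R]$.

*Proof.* We apply Lemma 8 to
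$$f=G-\tfrac12\mathbb E_eE_e=I/\Lambda+\varphi_1-\tfrac12\mathbb E_e\big[\varphi_a+(\varphi_b+E_e)\big].$$
Put $z=1/(1-ru)>1$. Then $\vartheta(\vartheta-1)I=u^2I''=z-1$ and $\vartheta z=z(z-1)$. Therefore
$$LI=(z-1)\big[2z^2-(\alpha+\alpha'+1)z+\alpha\alpha'\big]=(z-1)\big[2(z-\tfrac32\alpha)^2+(\tfrac\alpha2-1)z\big]\ge0 .$$

Next, $Lu^j=j(j-1)(j-\alpha)(j-\alpha')u^j$. This is zero for $j=0,1$, nonnegative for $j\in[1,\alpha]$, and nonpositive for $j\in[\alpha,\alpha']$. Every degree $d$ of $H$ lies in $[\delta,2\delta]\subset[\alpha,3\alpha]$, so $L\varphi_d\le0$. It remains to check that $L(\varphi_b+E_e)\le0$ for unbalanced edges.

For Type I,
$$2bS(\varphi_b+E_e)=\tau^4+(S^2+2s)\tau^2-2sS\tau+\text{const}.$$
Here $b\ge\delta+1\ge\frac32\alpha\ge3$ and $b\le3\alpha$. So $b/3\in[1,\alpha]$ and $2b/3,\,4b/3\in[\alpha,\alpha']$.

For Type II we have $Q=\tau^3-S\tau+S-1$, so
$$2bS(\varphi_b+E_e)=\tau^6+2(S-1)\tau^3+S^2\tau^2-2S(S-1)\tau+\text{const}.$$
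Here $b$ is an integer greater than $3\delta/2\ge3$, so $4\le2\alpha\le b\le3\alpha$. Thus $b/4\in[1,\alpha]$ and $b/2,\,3b/4,\,3b/2\in[\alpha,\alpha']$.

In both cases $L$ maps every term to a nonpositive function. So $Lf\ge0$, and $f\ge0$ on $(0,R)$. The endpoints follow by continuity. ∎

### 4.2 The gap pays for the errors

We use the following observation three times. Let $Q,\omega$ be functions on $[0,1]^2$, and let $A,C,T>0$. Then
$$\int Q\omega\ge2(T-1)+A\quad\Longrightarrow\quad D(T)+\frac1C\int Q^2\ge\frac{A^2}{C\int\omega^2+8}.\tag{7}$$
Indeed, $A\le\|Q\|_2\|\omega\|_2+\sqrt{8D(T)}$, and Cauchy–Schwarz in $\mathbb R^2$ gives (7).

**Lemma 10.** Every unbalanced edge satisfies $\varepsilon_e<\frac12\int E_e(U)$.

*Proof.* By Lemma 7(2) we may assume $0<\rho<1$. Evaluate $\tau$ and $Q$ at $u=U(x,y)$. By (6), it suffices to prove
$$D(T)+\frac1{4S}\int Q^2>\frac b2(\varphi_b-\varphi_a)(\rho).\tag{8}$$

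*Type I.* Let $\zeta=\rho^{b/3}\in(0,1)$. Since $a\ge2b/3$, we have $\|\tau\|_2\le\zeta$, and the right side of (8) is at most
$$\tfrac b2(\varphi_b-\varphi_{2b/3})(\rho)=\tfrac14(1-\zeta)^2(1+2\zeta).$$
Put $c=s/(1+s)$, $\kappa=sc$ and $\omega=\tau+c$. Then $Q\omega=\tau^3-(1+\kappa)\tau^2+\kappa$ and $\int\tau^3=2T-\zeta^3$. Hence
$$\int Q\omega\ge2(T-1)+(1-\zeta)B,\qquad B=2+2\zeta+\zeta^2+\kappa(1+\zeta).$$
Since $s=\kappa+c<\kappa+1$,
$$S\int\omega^2\le(1+s)(\zeta+c)^2=(1+s)\zeta^2+2s\zeta+\kappa\le2\zeta+2\zeta^2+\kappa(1+\zeta)^2 .$$
On the other hand,
$$B^2\ge(2+2\zeta+\zeta^2)^2+4\kappa(1+\zeta)^2>(1+2\zeta)\big[2+2\zeta+2\zeta^2+\kappa(1+\zeta)^2\big].$$
The last step uses $4>1+2\zeta$ and
$$(2+2\zeta+\zeta^2)^2-(1+2\zeta)(2+2\zeta+2\zeta^2)=2+2\zeta+2\zeta^2+\zeta^4 .$$
Now (7), with $C=4S$ and $A=(1-\zeta)B$, gives (8).

*Type II.* Let $\zeta=\rho^{b/4}\in(0,1)$. Since $a\ge b/2$, we have $\|\tau\|_2\le\zeta$, and the right side of (8) is at most
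$$\tfrac b2(\varphi_b-\varphi_{b/2})(\rho)=\tfrac12(1-\zeta^2)^2.$$
Put
$$\omega(\tau)=\frac{(\tau+1)(\tau+s)}{\tau+1+s}.$$
Then $Q\omega=(\tau^2-1)(\tau^2-s^2)$ and $\int\tau^4=2T-\zeta^4$, so
$$\int Q\omega\ge2(T-1)+(1-\zeta^2)(2+\zeta^2+s^2).$$
With $z=1/(\tau+1+s)$ we have $\omega^2-\tau^2=2s-2s(1+s)z+s^2z^2$. The first two derivatives of this expression in $\tau$ are
$$2sz^2(1+s-sz)\quad\text{and}\quad-2sz^3(2+2s-3sz).$$
Since $sz\le\min(1,s)$, it is increasing and concave. Jensen's inequality gives $\int\omega^2\le\omega(\zeta)^2$.

By (7) with $C=4S$, it now suffices to show $(2+\zeta^2+s^2)^2>2S\omega(\zeta)^2+4$. With $\nu=1/(1+\zeta)>1/2$, this reads
$$(\zeta^2+s^2)(4+\zeta^2+s^2)(1+\nu s)^2>2S(\zeta+s)^2.$$
We have $(\zeta+s)^2\le2(\zeta^2+s^2)$ and $8\nu-4\ge2(1-\zeta)$. So the required inequality follows from
$$\begin{aligned}(4+\zeta^2+s^2)(1+\nu s)^2-4S&>4+8\nu s+s^2+(\zeta^2+s^2)(1+s)-4S\\&\ge(2-2\zeta+\zeta^2)s-2s^2+s^3\\&\ge s(1-s)^2\ge0.\qquad∎\end{aligned}$$

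Lemmas 7(1), 9 and 10 give $\mathbb E_e\varepsilon_e<\int G(U)$, contradicting (5). This proves Theorem 1 for $\delta\ge2$.

### 4.3 The case $\delta=1$, $\Delta=2$

Here $\Psi(u)=\gamma(u-1)^2/2$. We need the Kearns–Saul inequality [4] with a remainder term.

Put $v=(1-2w)^2$ and $v_0=(1-2r)^2$. Then $h_{1/2}(w)=F(v)$, where $F(v)=\sum_{j\ge1}\frac{v^j}{2j(2j-1)}$. Subtracting the tangent line at $w=r$ gives
$$h_r(w)=K(w-r)^2+\big[F(v)-F(v_0)-F'(v_0)(v-v_0)\big],$$
where
$$K=4F'(v_0)=\frac{\log((1-r)/r)}{1-2r}=\sum_{j\ge0}K_jv_0^j,\qquad K_j=\frac2{2j+1}.$$
The bracket is nonnegative and is $O((v-v_0)^2)$ near $v_0$, and $v-v_0=4(w-r)(w-1+r)$. Letting $w\to1-r$ shows that
$$\Lambda=2r^2K/\gamma.$$
For a path, $\gamma=1-1/\ell$, which gives the formula in the introduction.

For $j\ge2$ and $v\ge0$ we have $v^j-v_0^j-jv_0^{j-1}(v-v_0)\ge(j-1)v_0^{j-2}(v-v_0)^2$. So the bracket is at least $c\,(w-r)^2(w-1+r)^2$, where
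$$c=\sum_{j\ge0}c_jv_0^j,\qquad c_j=\frac{8(j+1)}{(j+2)(2j+3)}.$$
Put $\mu=(3-v_0)/2=1+2r(1-r)$. Then $\mu c\ge K$, by comparing coefficients of $v_0^j$. Indeed $\frac32c_0=K_0$. For $j\ge1$ we have $c_{j-1}\le\frac53c_j$ and $c_j\ge\frac85K_j$, so $(3c_j-c_{j-1})/2\ge K_j$.

Let $q>0$ be the fraction of unbalanced edges, so $q\le2\gamma$. With $Q=(U-1)(U-R+1)$, the preceding bounds give
$$\int G(U)\ge\frac{\gamma cr^2}{2K}\int Q^2\ge\frac q2\cdot\frac{r^2}{2\mu}\int Q^2.\tag{9}$$
Let $X=\int U^2$ and $T=(X+(1-m)^2)/2$. Lemma 7 gives
$$\mathbb E_e\varepsilon_e\le\frac q2\Big(\frac{m^2}2-D(T)\Big).\tag{10}$$
Since $U\le R$ and $X\geq1$, we have $1-m\ge rX\ge r$. Hence
$$\int Q=X-1+Rm=2(T-1)+m(2-m+R)\ge2(T-1)+m(1+r+R).$$
Apply (7) with $\omega=1$ and $C=2\mu/r^2$:
$$D(T)+\frac{r^2}{2\mu}\int Q^2\ge\frac{m^2}2\cdot\frac{(1+r+r^2)^2}{1+2r+2r^2}>\frac{m^2}2 .$$
Together with (9) and (10), this contradicts (5). Theorem 1 is proved. ∎

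## 5. Proof of Theorem 2

We must now handle edges with $k=b/a>2$. For such an edge put
$$V=U^a,\qquad g(x)=\int V(x,y)\,dy,\qquad\theta(v)=v^k-1-k(v-1).$$
Then $\theta(V)=b(\Psi_b-\Psi_a)(U)$, and $b\log N_e\le\int g^k-1=b\int\varphi_a(U)+\int\theta(g)$. Therefore
$$2b\,\varepsilon_e\le2\int\theta(g)-\int\theta(V).\tag{11}$$

### 5.1 Part (b) for $r\le1/11$

Assume $\lambda\le\Lambda$ and $R\geq11$. Put $J=\int(1-U)_+^2$. Since $m>0$, we have $J>0$, and both $m^2$ and $(\int(U-1)_+)^2$ are at most $J$.

Let $A_d=\Psi_d(R)/(R-1)^2$. The binomial theorem gives $A_d\ge(d-1)/2$ for all integers $d\geq1$, and $A_d\ge d-1$ for $d\ge3$. Also $\Psi_d(u)\le(d-1)(1-u)^2/2$ for $u\le1$. We claim that every edge satisfies
$$\varepsilon_e+\frac12\int_{U<1}(\Psi_a+\Psi_b)(U)\le A_bJ.\tag{12}$$
If $b\le2a$, Lemma 7(3) bounds the left side by $\frac{b-a}4J+\frac{a+b-2}4J=\frac{b-1}2J$, as required.

Suppose $k>2$. Let $f=\sqrt\theta$ on $[1,\infty)$ and $f=0$ on $[0,1]$. The function $2\theta\theta''-\theta'^2$ vanishes at $1$ and has derivative $2\theta\theta'''\ge0$. So $f$ is convex and nondecreasing. Moreover
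$$\theta(v)\le f(v)^2+\tfrac12k(k-1)(1-v)_+^2,\qquad (1-V)_+\le a(1-U)_+.$$
Jensen's inequality, followed by Lemma 6 for $f(V)$ with exponent $2$, gives
$$2\int\theta(g)\le\int_{U>1}\theta(V)+\Big(\int f(V)\Big)^2+b(b-a)J .$$
The function $u\mapsto f(u^a)$ is convex, so $f(V)\le f(R^a)(U-1)_+/(R-1)$. Since $f(R^a)^2\le b\Psi_b(R)$, we get $(\int f(V))^2\le bA_bJ$. Now (11) yields
$$\varepsilon_e+\frac12\int_{U<1}(\Psi_b-\Psi_a)(U)\le\frac{A_b+b-a}2J.$$
Adding $\int_{U<1}\Psi_a(U)\le(a-1)J/2$ and using $A_b\ge b-1$ proves (12).

Average (12) over the edges and use (5). Since $G\ge0$ on $\{U\geq1\}$ and $\mathbb E_e\Psi_b\le2\Psi$, we obtain
$$\frac1\Lambda\int_{U<1}I(U)\le\frac{2\Psi(R)}{(R-1)^2}J.$$
But $I''(u)=\frac{r}{u(1-ru)}\ge\frac1{R-1}$ on $(0,1]$, and $1/\Lambda\ge\Psi(R)/I(R)=\Psi(R)/\log R$. So the left side is at least $\Psi(R)J/(2(R-1)\log R)$. This forces $R-1\le4\log R$, which is false for $R\ge11$.

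### 5.2 A duality bound

For $k>2$, let $\Omega(\xi)=\sup_{v\ge0}[\xi(v-1)-\theta(v)/k]$. Then
$$\Omega(0)=0,\qquad\Omega'(\xi)=(1+\xi)_+^{1/(k-1)}-1,\qquad|\Omega'(\xi)|\le|\xi|.$$
Put
$$M(\xi,\xi')=\Omega(\xi+\xi')-\Omega(\xi)-\Omega(\xi')=\int_0^{\xi'}[\Omega'(\xi+t)-\Omega'(t)]\,dt.$$
Assuming $|\xi'|\le|\xi|$, as we may by symmetry, we get
$$|M(\xi,\xi')|\le|\xi\xi'|+\xi'^2\le2|\xi\xi'|.\tag{13}$$

Now let $\xi(x)=g(x)^{k-1}-1$, so that $\theta(g)/k=\xi(g-1)-\Omega(\xi)$. By the definition of $\Omega$,
$$\theta(V(x,y))/k\ge(\xi(x)+\xi(y))(V(x,y)-1)-\Omega(\xi(x)+\xi(y)).$$
Integrating and using (11) gives
$$\varepsilon_e\le\frac1{2a}\iint M(\xi(x),\xi(y))\,dx\,dy.\tag{14}$$
The mean value theorem also gives
$$|\xi(x)|\le\Delta R^\Delta\int|U(x,y)-1|\,dy.\tag{15}$$

### 5.3 Part (b) for $r$ near $1$

Assume $\lambda\le\Lambda$, and put $\eta=1-r$. The hypothesis implies $\Delta\eta\le1/2$, so $R^\Delta\le2$. By (13)–(15) and Lemma 7(3), every unbalanced edge satisfies $\varepsilon_e\le4\Delta^2\|U-1\|_1^2$.

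Since $\int U^\Delta\ge1$,
$$\int(1-U)_+\le\int(1-U^\Delta)_+\le\int(U^\Delta-1)_+\le2\Delta\int(U-1)_+ .$$
Thus $0<\|U-1\|_1^2\le9\Delta^2P$, where $P=\int(U-1)_+^2$. The fraction of unbalanced edges is at most $2\gamma$, so
$$\mathbb E_e\varepsilon_e\le72\gamma\Delta^4P.$$

On $[1,R)$ we have $I''\ge r/\eta\ge1/(2\eta)$ and $\Psi(u)\le\gamma\Delta(u-1)^2$. Also $1/\Lambda\ge\Psi(0)/I(0)\ge\gamma/(2\log(1/\eta))$. Hence
$$\int G(U)\ge\gamma\Big(\frac1{8\eta\log(1/\eta)}-\Delta\Big)P\ge74\gamma\Delta^4P.$$
This contradicts (5) and completes part (b).

### 5.4 Parts (a) and (c)

In this subsection constants depend only on $H$ and $r$. Put $\sigma=\|U-1\|_2$. Since $\int\varphi_\Delta(U)\ge0$,
$$0<m\le\int\Psi_\Delta(U)=O(\sigma^2).\tag{16}$$
We claim that $\varepsilon_e\le O(\sigma^3)$ for every edge. For $b\le2a$ this follows from Lemma 7(3). For $k>2$ we have
$$M(\xi,\xi')=\frac{\xi\xi'}{k-1}+O\big(|\xi\xi'|(|\xi|+|\xi'|)\big).$$
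When $|\xi|,|\xi'|\le1/4$, this follows from $M=\int_0^\xi\int_0^{\xi'}\Omega''(t+t')\,dt'\,dt$. Otherwise it follows from (13). By (15), $\|\xi\|_2=O(\sigma)$. Taylor's theorem and (16) give
$$\int\xi=-(k-1)am+O(\sigma^2)=O(\sigma^2).$$
So (14) proves the claim.

Let $\lambda<\Lambda$. Since $\Psi\le I/\Lambda$ and $I(u)\ge2r^2(u-1)^2$, inequality (4) gives $(\lambda^{-1}-\Lambda^{-1})\sigma^2\le O(\sigma^3)$. Also $m\ge2r^2\sigma^2/\Lambda$. Hence there is $c=c(H,r)>0$ such that every competitor satisfies
$$m\ge c\,(\lambda^{-1}-\Lambda^{-1})^2.\tag{17}$$
The cut distance from $W$ to the constant $r$ is at least $rm$. Together with Lemma 4, this proves (a).

For (c), a feasible $U$ that makes (3) negative has $m>0$. So the values of $\lambda$ at which replica symmetry fails form an open half-line $(\lambda^*,\infty)$. Lemma 4 gives $\lambda^*\le\Lambda$, and (16) gives $\lambda^*\ge\min I/\Psi_\Delta>0$. This defines $p_H^*(r)$.

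Suppose $\lambda^*<\Lambda$, and take minimizers at parameters $\lambda_j\downarrow\lambda^*$. In the cut metric, the space of graphons is compact and homomorphism densities are continuous [9], while $\int h_r(W)$ is lower semicontinuous [2]. A subsequential limit is therefore feasible and makes (3) nonpositive at $\lambda^*$. So it is a minimizer there. By (17) its edge density is less than $r$, and since it is feasible it is not constant. ∎

## 6. Proof of Theorem 3

Let $H=K_{1,k}$, $\kappa=k-1$ and $r=\kappa/k$. Then $\Psi=\Psi_k/2$. The function $u^{k-1}(1-ru)$ has its maximum $1/k$ at $u=1$. Hence $I''\ge\Psi_k''$, with equality at $1$, and so $\Lambda=2$.

Let $\chi=1$ on $[0,\frac12]$ and $\chi=-1$ on $(\frac12,1]$. For small $\eta>0$ put
$$U(x,y)=1-m+\eta(\chi(x)+\chi(y))-(\kappa-1)\eta^2\chi(x)\chi(y).$$
Choose $m$ near $0$ so that
$$t(H,U)=\tfrac12\big[(1-m+\eta)^k+(1-m-\eta)^k\big]=1.$$
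The implicit function theorem and the binomial expansion give
$$m=\frac\kappa2\eta^2+\frac{\kappa(2+3\kappa-2\kappa^2)}{24}\eta^4+O(\eta^6).$$
Put $z=U-1$. Up to errors $O(\eta^6)$,
$$\int z^2=2\eta^2+\Big(\frac{\kappa^2}4+(\kappa-1)^2\Big)\eta^4,\qquad\int z^3=(6-9\kappa)\eta^4,\qquad\int z^4=8\eta^4 .$$
Also
$$I(1+z)=\kappa\Big[\frac{z^2}2+\frac{(\kappa-1)z^3}6+\frac{(\kappa^2-\kappa+1)z^4}{12}\Big]+O(|z|^5).$$
Therefore $\int I(U)=\kappa\eta^2+\frac{\kappa(4+20\kappa-5\kappa^2)}{24}\eta^4+O(\eta^5)$, and
$$\int I(U)-\Lambda m=\frac{(k-1)^2(15-k)}{24}\,\eta^4+O(\eta^5).$$
For $k\ge16$ and small $\eta$ this is negative. By (3), replica symmetry fails at $p=p_H(r)$. So $p^*_H(r)>p_H(r)$, and the transition is of first order by Theorem 2(c).

Finally, let $H_1$ be the disjoint union of $k+1$ copies of $K_{1,k}$. Let $H_2$ be the disjoint union of $K_{k+1}$ and $k(k+1)/2$ single edges. These graphs have the same degree sequence, and both have $\Psi=\Psi_k/2$. Since $t(H_1,U)=t(H,U)^{k+1}$, we have $p_{H_1}^*(r)=p^*_H(r)>p_H(r)$. Every component of $H_2$ is regular, so Theorem 1 gives $p^*_{H_2}(r)=p_H(r)$. ∎
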